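# Fixed Priority Lists Are Optimal for Online Matching of Reusable Resources

Claude

*Autonomous unpublished manuscript*

## Abstract

We study vertex-weighted online matching in which each matched unit is rented for a random duration and then returns. We carry the path-based dual method of Goyal and Udwani over from stochastic rewards to this problem, and obtain three results.

1. For arbitrary duration distributions and every minimum inventory $c$, the optimal deterministic competitive ratio is exactly $1-(1+1/c)^{-c}$.
2. For durations with decreasing failure rate, including exponential durations with product-dependent rates, the optimal randomized ratio is exactly $1-1/e$, even with unit inventories.
3. For product-dependent deterministic durations and unit inventories, the ratio $0.522$ is achievable.

The first two algorithms are fixed priority lists and do not know the distributions.

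## 1. The problem and the results

Product $i$ has a reward $r_i>0$, a set $U_i$ of $c_i$ identical units, and a duration distribution on $[0,\infty]$ with tail $\bar F_i(z)=\Pr[D_i>z]$. Let $c=\min_i c_i$.

Requests $t=1,2,\dots$ arrive at times $a_1<a_2<\cdots$. Each reveals its set of adjacent products. The algorithm may irrevocably match the request to one free unit of an adjacent product $i$, and it then earns $r_i$. A unit matched to request $s$ draws an independent duration $D_i$. It is busy at a later request $t$ if $D_i>a_t-a_s$. The algorithm sees only whether a unit has returned.

The finite request sequence is fixed in advance by an adversary. The benchmark $\mathrm{OPT}$ is the expected reward of the best policy that knows this sequence and the distributions, but not the realized durations. We write $\mathrm{ALG}$ for the algorithm's expected reward.

### Best previous results

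**Arbitrary distributions.**

- Greedy is $1/2$-competitive [2].
- Goyal, Iyengar and Udwani [3] obtain $1-1/e-O(\sqrt{\log c/c})$. Their algorithm is randomized and needs the distributions. They also introduced a deterministic rank-based rule that does not need them. To my knowledge, that rule had been analyzed only for particular families of distributions, as $c\to\infty$.
- For unit inventories, Bei, Tang and Wu [4] prove that Ranking is $0.511966$-competitive when all rewards are equal. They deduce a ratio above $1/2$ for general rewards by a reduction.

**Memoryless durations.** For geometric durations with return probability $p$ per request, Greedy is $(1+p)/2$-competitive [5]. This tends to $1/2$ as requests become frequent.

**Deterministic durations.**

- For one duration common to all products, Delong et al. [6] obtained $0.589$ and Cheng [7] obtained $1-1/e$.
- Optimal deterministic algorithms for product-dependent deterministic durations are given in [8].
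- For product-dependent durations and unit inventories, the best randomized ratio I know of is that of [4].

### New results

**Theorem 1.** For arbitrary duration distributions there is a deterministic algorithm, independent of the distributions, with competitive ratio $1-(1+1/c)^{-c}$. No deterministic algorithm does better.

This gives $5/9$ already at $c=2$. It also reduces the gap to $1-1/e$ from $O(\sqrt{\log c/c})$ to $O(1/c)$.

Say that $\bar F$ has *decreasing failure rate* (DFR) if it is positive and $\bar F(z+h)/\bar F(z)$ is nondecreasing in $z\ge0$ for every $h>0$. Examples are exponentials and their mixtures, Lomax distributions, and Weibull and gamma distributions with shape at most one. Atoms at $0$ and $\infty$ are allowed.

**Theorem 2.** If every $\bar F_i$ is DFR, then Perturbed Greedy is $(1-1/e)$-competitive for all rewards and inventories. No randomized algorithm does better.

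**Theorem 3.** If each product has its own known deterministic duration, there is a $0.522$-competitive randomized algorithm for all rewards and inventories.

Theorems 1 and 2 are tight, and their algorithms are efficient. For Theorem 3, I claim neither tightness nor polynomial running time.

### Method

Goyal and Udwani [1] let the dual variables depend on the sample path. They verify feasibility with the randomness of the other resources held fixed, and take expectations last.

We apply this idea to the capacity constraints of a rental system. On each sample path, a unit is offered some set of requests. Its dual multipliers come from running a fresh unit on that set *backwards in time*.

We also use the unit-by-unit view of a priority list, which Bei, Tang and Wu [4] used for Ranking.

## 2. A path-based certificate

All three guarantees hold against the standard fluid relaxation (see [3]). It has variables $x_{it}\ge0$, which are zero on non-edges:

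$$
\mathrm{LP}=\max\sum_{i,t}r_ix_{it}\quad\text{s.t.}\quad \sum_i x_{it}\le1,\qquad x_{it}+\sum_{s<t}\bar F_i(a_t-a_s)\,x_{is}\le c_i. \tag{1}
$$

To see that $\mathrm{OPT}\le\mathrm{LP}$, let $x_{it}$ be the probability that the benchmark matches $t$ to $i$. The left side of the capacity constraint is then the expected number of units of $i$ that are matched to $t$ or busy at $t$.

### One unit

For a set $S$ of requests, consider a single unit of product $i$ that accepts each request of $S$ arriving while it is free. Let $f_i(S)$ be its expected number of matches.

**Lemma 4.** For every feasible $x$ and every $S$, we have $\sum_{t\in S}x_{it}\le c_i f_i(S)$.

*Proof.* Define a matrix $K$ indexed by $S$. Put $K_{tt}=1$, put $K_{ts}=\bar F_i(a_t-a_s)$ for $s<t$, and put $K_{ts}=0$ for $s>t$.

Let $p_t$ be the probability that the single unit accepts $t$. At each $t\in S$, the unit either accepts $t$ or is busy with exactly one earlier request. Hence $Kp=\mathbf 1$.

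Now run the same process with arrival times $-a_t$, and let $q\ge0$ be its acceptance probabilities. The same argument gives $K^{\mathsf T}q=\mathbf 1$.

The vector $v=(x_{it})_{t\in S}$ satisfies $Kv\le c_i\mathbf 1$ by (1). Therefore

$$
\mathbf 1^{\mathsf T}v=q^{\mathsf T}Kv\le c_i\,q^{\mathsf T}\mathbf 1=c_i\,q^{\mathsf T}Kp=c_i\,\mathbf 1^{\mathsf T}p=c_if_i(S).\qquad\blacksquare
$$

### Sample paths

Draw independent uniform variables $\omega_{ut}\in[0,1]$, one for each unit $u$ and request $t$. For $s\le t$ define

$$
\rho_i(t,t)=\bar F_i(a_{t+1}-a_t),\qquad \rho_i(s,t)=\frac{\bar F_i(a_{t+1}-a_s)}{\bar F_i(a_t-a_s)}\quad(s<t),
$$

with $0/0=0$. Suppose that, after request $t$ is processed, a unit $u\in U_i$ is in a rental that began at request $s$. It remains busy at request $t+1$ if and only if $\omega_{ut}\le\rho_i(s,t)$.

The probabilities telescope. A rental begun at $s$ is still running at $t$ with probability $\bar F_i(a_t-a_s)$, independently of the other rentals. So $\omega$ generates the correct process.

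### Priority lists

A *priority list* gives each unit $u\in U_i$ a bid $b_u\in[0,r_i]$, fixed before the first request. The bids may be random, independently of $\omega$. Units are sorted by nonincreasing bid, with a fixed rule for ties. Each request is matched to the first free adjacent unit in the list.

We use two random objects:

- $\lambda_t$ is the bid of the unit matched to $t$, or $0$ if $t$ is unmatched.
- $S_u$ is the set of requests adjacent to $u$ that are not matched to a unit preceding $u$.

The following property holds by induction on the requests.

> **(P)** The matches of the units preceding $u$ are determined by their order and their own coordinates of $\omega$. They do not change if $u$ is deleted.

**Lemma 5 (certificate).** Suppose that every edge $(i,t)$ satisfies

$$
\mathbb E\Big[\lambda_t+\frac1{c_i}\sum_{u\in U_i}(r_i-b_u)\,\mathbf 1[t\in S_u]\Big]\ge\Gamma r_i. \tag{2}
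$$

Then $\mathrm{ALG}\ge\Gamma\cdot\mathrm{LP}$.

*Proof.* Let $x$ be optimal for (1), and let $N_u$ count the matches of $u\in U_i$. Condition on the bids and on the coordinates of $\omega$ belonging to all other units.

By (P), the set $S_u$ is now fixed. Unit $u$ accepts exactly those requests of $S_u$ that arrive while it is free. The conditional expectation of $N_u$ is therefore $f_i(S_u)$. By Lemma 4, this is at least $\frac1{c_i}\sum_{t\in S_u}x_{it}$.

Split each reward earned by $u$ into $b_u$ and $r_i-b_u$. Using $\sum_ix_{it}\le1$, we get

$$
\begin{aligned}
\mathrm{ALG}&=\sum_t\mathbb E[\lambda_t]+\sum_i\sum_{u\in U_i}\mathbb E[(r_i-b_u)N_u]\\
&\ge\sum_{i,t}x_{it}\,\mathbb E\Big[\lambda_t+\frac1{c_i}\sum_{u\in U_i}(r_i-b_u)\mathbf 1[t\in S_u]\Big]\ \ge\ \Gamma\cdot\mathrm{LP}.\qquad\blacksquare
\end{aligned}
$$

## 3. Arbitrary distributions

We prove the guarantee in Theorem 1. The algorithm is the rank-based rule of [3], with the geometric prices familiar from online $b$-matching [9, 10].

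**Algorithm.** For product $i$, put

$$
g_k=(1+1/c_i)^{\,k-1-c_i}\qquad(1\le k\le c_i+1).
$$

Give its $k$-th unit $u_k$ the bid $r_i(1-g_k)$, and run the resulting priority list.

*Proof of the guarantee.* Note that $g_{k+1}-g_k=g_k/c_i$ and $g_{c_i+1}=1$.

Fix an edge $(i,t)$ and any sample path. The sets $S_{u_1}\supseteq S_{u_2}\supseteq\cdots$ are nested. So $t$ belongs to exactly the first $m$ of them, for some $0\le m\le c_i$.

If $m<c_i$, then $t$ is matched to a unit preceding $u_{m+1}$. Hence $\lambda_t\ge r_i(1-g_{m+1})$. If $m=c_i$, the same inequality reads $\lambda_t\ge0$.

In both cases, the expression inside (2) is at least

$$
r_i(1-g_{m+1})+r_i\sum_{k=1}^m\frac{g_k}{c_i}=r_i(1-g_1)=r_i\big(1-(1+1/c_i)^{-c_i}\big).
$$

The last factor increases with $c_i$. Lemma 5 therefore applies with $\Gamma=1-(1+1/c)^{-c}$. $\blacksquare$

## 4. Decreasing failure rates

We prove the guarantee in Theorem 2.

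**Algorithm (Perturbed Greedy [11]).** Each unit $u\in U_i$ draws an independent uniform $y_u\in[0,1]$ once, and bids $b_u=r_i(1-e^{y_u-1})$.

Let $\lambda_t^{-u}$ be the value of $\lambda_t$ when $u$ is deleted, keeping $\omega$ and all other bids. The next lemma extends the monotonicity lemmas of [12] and [1] to units that return.

**Lemma 6.** If all distributions are DFR, then $\lambda_t\ge\lambda_t^{-u}$ on every sample path.

*Proof.* First, $\rho_i(s,t)$ is nonincreasing in $s$. For $s<t$ this is the DFR condition. To include $s=t$, put $h=a_{t+1}-a_t$ and note that for every $s<t$,

$$
\rho_i(t,t)=\bar F_i(h)\le\bar F_i(h)/\bar F_i(0)\le\rho_i(s,t).
$$

Define the state of a unit as the index of the request at which its current rental began, or $\infty$ if it is free. Let $\sigma_j$ be the state of unit $j\ne u$ in the run with $u$. Let $\sigma'_j$ be its state in the run without $u$. We show that at all times

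$$
\sigma'_j\le\sigma_j\qquad\text{for all }j\ne u. \tag{3}
$$

This holds initially. It implies that every unit free in the run without $u$ is also free in the run with $u$.

*Matching request $t$.* States can only decrease in this step. So we need only consider a unit $j\ne u$ that receives $t$ in the run with $u$. Its new state is $\sigma_j=t$.

If $j$ was busy in the run without $u$, then $\sigma'_j<t$. Otherwise $j$ is free in that run, whose set of free units is a subset of the other run's. So $j$ is the first free adjacent unit there too, and $\sigma'_j$ becomes $t$.

*Returns between $t$ and $t+1$.* If $j\in U_i$ is free afterwards in the run with $u$, then (3) holds trivially. Otherwise $\sigma'_j\le\sigma_j\le t$, and

$$
\omega_{jt}\le\rho_i(\sigma_j,t)\le\rho_i(\sigma'_j,t).
$$

So $j$ stays busy in both runs, and neither state changes.

This proves (3). Each request thus chooses from a superset of free units in the run with $u$, which proves the lemma. $\blacksquare$

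*Proof of the guarantee.* Fix an edge $(i,t)$ and a unit $u\in U_i$. Condition on $\omega$ and on all bids except $b_u$. This fixes $\ell=\lambda_t^{-u}$.

If $b_u>\ell$, then $t\in S_u$. Indeed, otherwise a unit preceding $u$, with bid above $\ell$, takes $t$. By (P), it also takes $t$ when $u$ is deleted, which contradicts the definition of $\ell$.

We claim that

$$
\mathbb E_{y_u}\big[\lambda_t+(r_i-b_u)\mathbf 1[t\in S_u]\big]\ge(1-1/e)\,r_i.
$$

If $\ell\ge(1-1/e)r_i$, this follows from Lemma 6. Otherwise write $\ell=r_i(1-e^{\tau-1})$ with $\tau\in(0,1]$. Then $t\in S_u$ whenever $y_u<\tau$. By Lemma 6, the left side is at least

$$
\ell+r_i\int_0^\tau e^{y-1}\,dy=(1-1/e)\,r_i.
$$

Remove the conditioning and average over $u\in U_i$. This gives (2) with $\Gamma=1-1/e$. $\blacksquare$

Taking $\bar F_i\equiv p_i$ and rewards $p_ir_i$ recovers the guarantee of [1] for stochastic rewards with resource-dependent probabilities, against the clairvoyant benchmark.

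## 5. Optimality

We use two known bounds for non-reusable resources:

- With inventory $c$, no deterministic algorithm beats $1-(1+1/c)^{-c}$ [9].
- With unit inventories, no randomized algorithm beats $1-1/e$ [13].

Non-reusable resources are the case $\bar F_i\equiv1$, which is DFR. This completes the proofs of Theorems 1 and 2.

These bounds persist for any fixed distribution with no atom at $0$, such as an exponential. Compress the finite hard instances into a sufficiently short time interval. The probability that any unit returns is then arbitrarily small, and the non-reusable optimum remains feasible.

## 6. Product-dependent deterministic durations

Lemma 6 fails for deterministic durations. Let $u$ precede $j$, and let $j$ have duration $3$. Requests arrive at times $0,2,4$. All are adjacent to $j$, and only the first is adjacent to $u$. The last request is served when $u$ is absent and lost when $u$ is present.

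To prove Theorem 3, we replace monotonicity by negative correlation. Reweighting the surviving candidates is an idea from online correlated selection [14]. Martingale weights of this kind appear in online edge coloring [15].

Treat each unit as a separate product. Splitting $x_{it}$ equally among the units shows that this does not decrease the LP value. So assume $c_i=1$, and let $d_i$ be the duration of product $i$. Define the windows

$$
\Omega_{it}=\{s<t:\ a_t-a_s<d_i\},\qquad \Omega^+_{it}=\Omega_{it}\cup\{t\}.
$$

Product $i$ is free at $t$ exactly when it received no request of $\Omega_{it}$.

Set $\alpha=7/8$, $\kappa=\alpha^2/4$ and $\varepsilon=10^{-5}$. Define

$$
I(g)=\alpha\tanh(g/\alpha),\qquad \varphi(g)=\tanh^2(g/\alpha),\qquad \psi=1-\varphi=I'.
$$

The function $\psi$ is decreasing on $[0,1]$, and $I=2\sqrt{\kappa\varphi}$. Put

$$
\Gamma=I(1)-\kappa=0.52204\ldots
$$

### The algorithm

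Let $P_{is}$ be the conditional probability, given the history, with which request $s$ was matched to $i$. Define

$$
G_{it}=\prod_{s\in\Omega_{it}}(1-P_{is}),\qquad W_{it}=\frac{\mathbf 1[i\text{ is free at }t]}{G_{it}}.
$$

Requests without neighbors are skipped. Any other request $t$ gets shares $z_{it}\ge0$, supported on its neighbors and summing to $1-\varepsilon$. It is matched to $i$ with probability

$$
P_{it}=\frac{z_{it}W_{it}}{M_t},\qquad M_t=\varepsilon+\sum_jz_{jt}W_{jt}.
$$

In particular $P_{it}<1$, so $G_{it}>0$ always.

To choose the shares, split the match probability $\mathbb E[P_{it}]$ into two nonnegative parts:

$$
\theta_{it}=\mathbb E\int_{1-P_{it}}^1\psi(G_{it}v)\,dv,\qquad \pi_{it}=\mathbb E\int_{1-P_{it}}^1\varphi(G_{it}v)\,dv.
$$

Let $\Theta_{it}=\sum_{s\in\Omega^+_{it}}\theta_{is}$ and $\Delta_{it}=r_i(\Gamma-\Theta_{it})$. Given the earlier shares, $\Delta_{it}$ is a continuous function of the current share vector $z$. Choose $z$ so that

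$$
z_{it}>0\ \Longrightarrow\ i\text{ maximizes }\Delta_{it}\text{ among the neighbors of }t. \tag{4}
$$

Such a vector exists. Map $z$ to the Euclidean projection of $z+\Delta(z)$ onto the simplex of shares. Brouwer's theorem gives a fixed point, and every fixed point satisfies (4).

Select the fixed point by a fixed rule. The shares then depend only on the requests seen so far, and not on the algorithm's coins.

### Analysis

Let $L_{is}=\mathbf 1[s\text{ is not matched to }i]/(1-P_{is})$. Then $W_{it}=\prod_{s\in\Omega_{it}}L_{is}$.

**Lemma 7.** $\mathbb E[W_{it}]=1$, and $\mathbb E[W_{it}W_{jt}]\le1$ for $i\ne j$.

*Proof.* Given the history before $s$, the factor $L_{is}$ has mean $1$. The product $L_{is}L_{js}$ has mean

$$
\frac{1-P_{is}-P_{js}}{(1-P_{is})(1-P_{js})}\le1.
$$

Each $s$ contributes zero, one or two factors. Take conditional expectations from the last request backwards. $\blacksquare$

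Write $Y_{it}=\mathbb E\big[W_{it}\,I\big(G_{it}(1-P_{it})\big)\big]$.

**Lemma 8.** $\Theta_{it}\ge I(1)-Y_{it}$.

*Proof.* Fix $i$ and $t$, and drop the index $i$. For $s\in\Omega_t^+$, put

$$
H_s=\prod_{k\in\Omega_t,\,k<s}(1-P_k),\qquad V_s=\prod_{k\in\Omega_t,\,k<s}L_k.
$$

Then $V_sH_s\in\{0,1\}$. Every index in these products lies in $\Omega_s$, so $H_s\ge G_s$.

Processing $s$ changes $V_sI(H_s)$ into $V_sL_sI(H_s(1-P_s))$. Given the history, the expected decrease is

$$
V_s\big[I(H_s)-I(H_s(1-P_s))\big]=V_sH_s\int_{1-P_s}^1\psi(H_sv)\,dv\le\int_{1-P_s}^1\psi(G_sv)\,dv.
$$

The process starts at $I(1)$. After $t$ is processed, its mean is $Y_{it}$. Summing over $s\in\Omega_t^+$ proves the lemma. $\blacksquare$

**Lemma 9.** Let $G\in(0,1]$ and $\mu\in(0,1)$. Let $\bar\varphi$ be the average of $\varphi(Gv)$ over $v\in[\mu,1]$. Then

$$
\bar\varphi\cdot\big(\mu+(1-\mu)G\big)\ge\varphi(G\mu).
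$$

*Proof.* Put $\eta=1-G$. For $0<g\le G$ and $y=2g/\alpha$,

$$
\frac{g\varphi'(g)}{\varphi(g)}=\frac{2y}{\sinh y}\ge2\Big(1-\frac{y^2}{6}\Big)=2\Big(1-\frac{128}{147}g^2\Big)\ge2\eta.
$$

The first inequality holds because every Taylor coefficient of $(1-y^2/6)\sinh y$ beyond the linear one is nonpositive. Integrating gives $\varphi(Gv)\ge\varphi(G\mu)(v/\mu)^{2\eta}$ for $v\in[\mu,1]$.

Pair $v$ with $1+\mu-v$. Their product is at least $\mu$. By AM–GM, the average of $v^{2\eta}$ is therefore at least $\mu^\eta$, and so $\bar\varphi\ge\varphi(G\mu)\mu^{-\eta}$.

Finally, weighted AM–GM gives $\mu+(1-\mu)G=\eta\mu+(1-\eta)\ge\mu^\eta$. $\blacksquare$

**Lemma 10.** $r_i\pi_{it}\ge z_{it}\Delta_{it}$.

*Proof.* The case $z_{it}=0$ is trivial, so assume $z_{it}>0$. Drop the indices $i,t$, and set

$$
\zeta=\varepsilon+z+\sum_{j\ne i}z_{jt}W_{jt}.
$$

The shares are deterministic, so Lemma 7 gives $\mathbb E[W\zeta]\le1$.

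Consider a history in which $i$ is free. Then $W=1/G$ and $z=MPG$. With $\mu=1-P$, this gives $\zeta=M(\mu+(1-\mu)G)$. By AM–GM and Lemma 9,

$$
\frac{\bar\varphi}{M}+\kappa\zeta\ \ge\ 2\sqrt{\kappa\,\varphi(G\mu)}=I(G\mu).
$$

Multiply by $zW=PM$ and rearrange:

$$
\int_{1-P}^1\varphi(Gv)\,dv=P\bar\varphi\ \ge\ zW\big[I(G(1-P))-\kappa\zeta\big].
$$

If $i$ is busy, both ends of this inequality are zero. Taking expectations and applying Lemma 8,

$$
\pi\ge z(Y-\kappa)\ge z\big(I(1)-\Theta-\kappa\big)=z(\Gamma-\Theta).\qquad\blacksquare
$$

*Proof of Theorem 3.* Let $\Lambda_t=\sum_jr_j\pi_{jt}\ge0$. By Lemma 10 and (4), every neighbor $i$ of $t$ satisfies $\Lambda_t\ge(1-\varepsilon)\Delta_{it}$. Since $\Theta_{it}\ge0$,

$$
\Lambda_t+r_i\Theta_{it}\ge(1-\varepsilon)\Gamma r_i.
$$

Let $x$ be optimal for (1), and fix $i$ and $s$. Among the requests $t$ with $s\in\Omega^+_{it}$, let $t'$ be the last. All of them lie in $\Omega^+_{it'}$, so by (1) their values $x_{it}$ sum to at most one. Therefore

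$$
\mathrm{ALG}=\sum_t\Lambda_t+\sum_{i,s}r_i\theta_{is}\ \ge\ \sum_{i,t}x_{it}(\Lambda_t+r_i\Theta_{it})\ \ge\ (1-\varepsilon)\Gamma\cdot\mathrm{LP}\ \ge\ 0.522\cdot\mathrm{LP}.\qquad\blacksquare
$$

## 7. What remains open

The deterministic problem is now settled for all distributions and every minimum inventory. The randomized problem is settled for DFR durations, and in general it is determined up to an additive $O(1/c)$.

I have not determined whether $1-1/e$ is attainable with unit inventories and arbitrary distributions. In that generality, the bounds of [4] remain the best I know.
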